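\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\old}{\mathrm{old}}

\title{Resolvents of Norm-Based Hypergraph Laplacians\\ in Almost-Linear Time, Without a Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
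Resolvents of the hypergraph Laplacian include Personalized PageRank vectors and solutions of hypergraph Laplacian systems. For Laplacians built from hyperedge norms, Ameranis, Chen, DePavia, Orecchia and Tani approximate the resolvent with parameter $\lambda$ in $O(1/((\lambda_G+\lambda)\epsilon^2))$ linear-time iterations, where $\lambda_G$ is the spectral gap. They ask for a solver that depends on no such parameter. Yoshida recently gave one for the $\ell_\infty$ norm.

We remove the spectral gap for all hyperedge norms. In its place, each hyperedge pays separately for the distance of its own norm from a monotone norm. For arbitrary monotone norms on a hypergraph of size $p$, our algorithm uses $p^{1+o(1)}/\epsilon^2$ single-hyperedge oracle operations and as much additional time, whatever the gap and the rank. This gives total time $p^{1+o(1)}/\epsilon^2$ for any mixture of weighted $\ell_q$ norms and cardinality-based cut functions. For constant $\epsilon$ the number of oracle operations is optimal up to $p^{o(1)}$, and the charge for non-monotone norms cannot be dropped without an almost-linear-time solver for general sparse linear systems.
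\end{abstract}

\section{Introduction}

A graph Laplacian system can be solved in nearly-linear time on every graph, no matter how slowly the heat diffusion mixes on it~\cite{ST}. This is why electrical flows and Personalized PageRank (PPR) vectors can be used freely as subroutines. Methods that only simulate the diffusion slow down when the spectral gap is small, which is the case whenever the graph has well-separated clusters.

\paragraph{From graphs to hypergraphs}
A hyperedge can penalize a non-constant vector in many ways, and the right choice depends on the application~\cite{LM,VBK}. Ameranis, Chen, DePavia, Orecchia and Tani~\cite{ACDOT} capture these choices by giving each hyperedge its own norm. Their main theorem approximates resolvents of the resulting non-linear Laplacian with a number of diffusion steps that is inversely proportional to the gap. They leave open whether there is an analogue of the solver of Spielman and Teng, free of the gap and of all other parameters of the hypergraph. They also conjecture that preconditioning with the clique expansion trades the gap for a dependence on the rank.

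The $\ell_2$ norm reduces to a graph. For the $\ell_\infty$ norm, Yoshida~\cite{Yoshida} gives a high-accuracy solver that runs in almost-linear time. His reduction to convex flows uses the fact that the dual cost of an $\ell_\infty$ hyperedge depends only on the total flow through it. To our knowledge, no almost-linear bound was known for hyperedges of unbounded size under the $\ell_1$ norm, let alone under a general monotone norm.

\paragraph{This paper}
We answer the question, with almost-linear in place of nearly-linear time, for monotone norms. This is the class for which~\cite{ACDOT} prove a maximum principle. Our theorem extends to all other norms, with an overhead that is local to each hyperedge. The algorithm does not evaluate the Laplacian. It samples one coordinate of a subgradient at a time, uses the sample to change one capacity in a flow network, and restores equilibrium by pushing flow around cycles.

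\paragraph{Other related work on hypergraph resolvents}
Polynomial-time algorithms for submodular Laplacian systems appear in~\cite{FSY}. Iterative methods for PPR vectors and related regularized problems appear in~\cite{LHM,TMIY,ADOT}. Dong et al.~\cite{DJLPY} minimize arbitrary sums of convex functions with a nearly-linear number of subgradient calls, but with polynomial additional time.

We borrow several ideas. Optimizing a barrier by minimum-ratio cycles is due to Chen et al.~\cite{CKLPPS}, and doing so on a changing graph to van den Brand, Liu and Sidford~\cite{BLS}. We use the data structure of~\cite{CKLMP} as a black box. Mirror descent with one-coordinate samples goes back to~\cite{GK}, and the logarithmic barrier is a known regularizer in online learning~\cite{FLLST}. Binary search was used to sample subgradients of Lov\'asz extensions in~\cite{ALS}.

\section{Background: norm-based hypergraph Laplacians}

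Let $G=(V,E,w)$ be a connected weighted hypergraph with hyperedges of size at least two. Write $D$ for its diagonal degree matrix and $p=\sum_{h\in E}|h|$ for its size. Each hyperedge carries a norm $\|\cdot\|_h$ on $\R^h$. The potential is
\[
\cU(x)=\frac12\sum_{h\in E}w_h\,\mu_h(x)^2,\qquad \mu_h(x)=\min_{\alpha\in\R}\|x_h-\alpha\one\|_h ,
\]
and the Laplacian is the subdifferential $\partial\cU$. A norm is \emph{monotone} if $|g|\le|g'|$ entrywise implies $\|g\|\le\|g'\|$.

\paragraph{Resolvents}
Given $\lambda\ge0$ and $s\in\R^V$, with $s\perp\one$ if $\lambda=0$, the resolvent problem is
\begin{equation}\label{eq:res}
\OPT=\min_{x\in\R^V}\ \cU(x)+\frac\lambda2\|x\|_D^2-\ip{s,x}.
\end{equation}
A \emph{multiplicative $\epsilon$-approximation} is a point of value at most $\OPT+\epsilon|\OPT|$. The case $\lambda=0$ is a Laplacian system, and $\lambda>0$ gives PPR vectors. The bound of~\cite{ACDOT} is $O(1/((\lambda_G+\lambda)\epsilon^2))$ evaluations of the Laplacian, where $\lambda_G=\min_{x\perp D\one}2\cU(x)/\|x\|_D^2$. The factor $1/\lambda_G$ is of order $p^2$ on a path.

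\paragraph{Cut functions}
The model also allows $\mu_h$ to be the Lov\'asz extension $\bar\delta_h$ of a symmetric submodular cut function $\delta_h$~\cite{LM,ACDOT}. Following~\cite{COT}, we call $\delta_h$ \emph{polymatroidal} if $\delta_h(S)=\min\{F(S),F(h\setminus S)\}$ for a non-decreasing submodular $F$ with $F(\emptyset)=0$. A \emph{cardinality-based} cut function $\delta_h(S)=\phi(|S|)$, with $\phi$ concave and symmetric, is polymatroidal: take $F(S)=\phi(\min\{|S|,\lfloor|h|/2\rfloor\})$.

\section{Our contributions}

\begin{itemize}
\item In Section~\ref{sec:rep}, we represent each hyperedge by a small network. The representation has a \emph{distortion} $K_h$, which equals $1$ for monotone norms, and an oracle whose operations take time $\tau_h$, which is logarithmic for the standard examples.
\item In Section~\ref{sec:res}, we solve Problem~\eqref{eq:res} in time $p^{o(1)}\epsilon^{-2}\sum_hK_h^2|h|\tau_h$. Each summand depends on one hyperedge alone. We also discuss how much of this bound is necessary.
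\item In Section~\ref{sec:opt}, we give the underlying optimization method. It minimizes norms of potential differences on any graph, without a condition number.
\end{itemize}

\paragraph{Paper organization}
Proofs are in Section~\ref{app:proofs} of the Supplementary Material. Section~\ref{app:prelim} fixes conventions and states the three outside results that we use.

\section{Hyperedges as networks}\label{sec:rep}

A \emph{network} is a connected multigraph in which each edge is a pair of opposite arcs $a,\bar a$. Let $A$ be the set of arcs. For a vertex vector $x$, put $(\nabla x)_a=x_{\mathrm{tail}(a)}-x_{\mathrm{head}(a)}$. A \emph{lift} of $x$ is a vector $z\in\R^A_{\ge0}$ with $z_a-z_{\bar a}=(\nabla x)_a$ for all $a$.

\begin{definition}
A \emph{gauge} is a function $N(z)=\max_{y\in P}\ip{y,z}$ on $\R^A_{\ge0}$, where $P$ is compact and invariant under reversing all arcs. It has \emph{distortion} $K\ge1$ if
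\begin{equation}\label{eq:dist}
\ip{|y|,z}\le K\,N(z)\qquad\text{for all }y\in P,\ z\ge0 .
\end{equation}
A \emph{representation} of a hyperedge $h$ is a network with $O(|h|)$ edges whose vertices include $h$, together with a gauge $N_h$, such that $\mu_h(x)$ is the minimum of $N_h(z)$ over all lifts $z$ of all extensions of $x_h$.
\end{definition}

\begin{definition}
A \emph{sampling oracle of cost $\tau\ge1$} for a gauge of distortion $K$ is set up, in time $O(|A|\tau)$, with a number $\gamma>0$ and a constant vector $z>0$. It supports three operations, each in time $O(\tau)$.
\begin{itemize}
\item \textsc{Move} multiplies a given entry of $z$ by $e^{\gamma}$ or by $e^{-\gamma}$.
\item \textsc{Value} returns $N(z)$.
\item \textsc{Sample} fixes some $y\in P$ with $\ip{y,z}=N(z)$. It returns the arc $a$ and the sign of $y_a$ with probability $|y_a|z_a/(KN(z))$, and nothing with the remaining probability.
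\end{itemize}
\end{definition}

\begin{lemma}\label{lem:rep}
A hyperedge $h$ has a representation with the following distortion and cost.
\begin{enumerate}
\item[(a)] If $\|g\|_h\le\|g\|'\le K\|g\|_h$ for all $g$ and a monotone norm $\|\cdot\|'$, the distortion is $K$. An operation takes one subgradient of each norm and $O(|h|)$ time. In particular, $K=1$ for monotone norms.
\item[(b)] For a weighted $\ell_q$ norm with $q\in[1,\infty]$, the distortion is $1$ and the cost is $O(\log|h|)$.
\item[(c)] For a polymatroidal cut function, the distortion is $1$. An operation takes $O(\log|h|)$ time and evaluations of $F$.
\item[(d)] For any symmetric submodular cut function that is positive on non-empty proper subsets, the distortion is $|h|-1$. An operation takes $O(|h|)$ evaluations of $\delta_h$ and $O(|h|\log|h|)$ time, after $|h|-1$ submodular minimizations on $h$.
\end{enumerate}
\end{lemma}

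Part (a) applies to every norm for some $K$. We make the usual assumption on the range of the data.

\begin{assumption}\label{ass}
The numbers $w_h$, $K_h$, $\tau_h$, $\epsilon$, the ratios $N_h(z)/\|z\|_\infty$ for $z\ne0$, and $\lambda$ if it is non-zero, lie between $p^{-O(1)}$ and $p^{O(1)}$.
\end{assumption}

\section{Gap-free resolvents on hypergraphs}\label{sec:res}

\begin{theorem}\label{thm:main}
Suppose that each hyperedge $h$ has a representation with distortion $K_h$ and a sampling oracle of cost $\tau_h$, and that Assumption~\ref{ass} holds. Then a randomized algorithm computes, with high probability, a multiplicative $\epsilon$-approximation to Problem~\eqref{eq:res} in time
\[
\frac{p^{o(1)}}{\epsilon^2}\sum_{h\in E}K_h^2\,|h|\,\tau_h .
\]
\end{theorem}

The numbers $\tau_h$ enter the proof only as charges for oracle operations. Setting them to $1$ therefore bounds the number of operations and the time spent outside the oracles. Lemma~\ref{lem:rep} now gives the following.

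\begin{corollary}\label{cor}
Under Assumption~\ref{ass}, for any spectral gap and any rank, Problem~\eqref{eq:res} can be approximated with high probability using
\begin{enumerate}
\item $p^{1+o(1)}/\epsilon^2$ time, for any mixture of weighted $\ell_q$ norms and cardinality-based cut functions;
\item $p^{1+o(1)}/\epsilon^2$ time and evaluations, for polymatroidal cut functions;
\item $p^{1+o(1)}/\epsilon^2$ subgradients of single hyperedge norms, with $O(|h|)$ further time for a call on $h$, for arbitrary monotone norms;
\item $p^{o(1)}\epsilon^{-2}\sum_h|h|^4$ time and evaluations, after the preprocessing of Lemma~\ref{lem:rep}(d), for arbitrary symmetric submodular cut functions.
\end{enumerate}
\end{corollary}

In the first two cases, the factor $1/(\lambda_G+\lambda)$ of~\cite{ACDOT} is replaced by $p^{o(1)}$ and the dependence on $\epsilon$ is unchanged. The bound of~\cite{ACDOT} remains better when $\lambda_G+\lambda$ is constant, and that of~\cite{Yoshida} remains better for $\ell_\infty$.

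\paragraph{Limits}
For constant $\epsilon$, the third bound is optimal up to $p^{o(1)}$. Moreover, an algorithm that only evaluates the Laplacian as a black box cannot be independent of the rank.

\begin{proposition}\label{prop:query}
Let $\lambda=0$ and $\epsilon=1/100$. On a single hyperedge with a monotone norm, a randomized algorithm with success probability $2/3$ needs $\Omega(p)$ queries, even if a query returns the value and a subgradient of $\|\cdot\|_h$ or of $\cU$.
\end{proposition}

A reduction in the style of Kyng and Zhang~\cite{KZ} explains the polynomial dependence on $K_h$ and $1/\epsilon$. By a \emph{general linear system} we mean an invertible integer system $My=c$ with $k$ non-zeros and $\|M\|,\|M^{-1}\|,\|c\|\le k^{O(1)}$, to be solved to error $k^{-O(1)}$. No algorithm with running time $k^{1+o(1)}$ is known.

\begin{proposition}\label{prop:hard}
Consider unweighted hypergraphs of rank at most $4$, with $\lambda=0$. General linear systems can be solved in time $k^{1+o(1)}$ if Problem~\eqref{eq:res} can be approximated in time $p^{1+o(1)}$ either (i) with $\epsilon=1/2$, for all polynomially bounded Euclidean hyperedge norms, or (ii) with every $\epsilon=p^{-O(1)}$, for the $\ell_1$ norm.
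\end{proposition}

Two gaps remain. We do not remove the powers of $|h|$ for general symmetric submodular cut functions. We also do not reduce $p^{o(1)}$ to a polylogarithm. That factor comes from a dynamic data structure, so the near-linear static flow algorithm announced in~\cite{NL} does not remove it directly.

\section{A sampling method for norms of potential differences}\label{sec:opt}

Consider a network with $m$ edges, partitioned into \emph{blocks} $h$. Block $h$ has a gauge $N_h$ on its arcs, with distortion $K_h$ and an oracle of cost $\tau_h$. For an arc $a$ of $h$, write $K_a=K_h$ and $\tau_a=\tau_h$. Put
\[
N(z)^2=\sum_hN_h(z_h)^2,\qquad \omega_a=K_a^2\tau_a,\qquad W=\sum_{a\in A}\omega_a .
\]
For a non-zero $s\perp\one$, we solve
\begin{equation}\label{eq:net}
\OPT=\min\Big\{\tfrac12N(z)^2-\ip{s,x}\ :\ z\text{ is a lift of }x\Big\}.
\end{equation}

\begin{theorem}\label{thm:opt}
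Suppose that $W$, $\epsilon$ and the ratios $N(z)/\|z\|_\infty$ lie between $m^{-O(1)}$ and $m^{O(1)}$. In time $m^{o(1)}W/\epsilon^2$, the best of $O(\log m)$ runs of Algorithm~\ref{alg} yields, with high probability, a vector $x$ and a lift of value at most $(1-\epsilon)\OPT$ in~\eqref{eq:net}.
\end{theorem}

Scale $s$ so that $\|s\|_1=2$. The parameters are
\[
\rho=m^{-C_0},\qquad L=\log(1/\rho),\qquad \theta=\frac{\epsilon}{400\,C_1L},\qquad \eta=\frac{\kappa\theta}{16}.
\]
Here $C_0$ and $C_1$ are large constants, and $\kappa=m^{-o(1)}$ comes from Theorem~\ref{thm:ds}. Each phase of the algorithm is cut off at a time limit $m^{o(1)}W/\epsilon^2$.

\paragraph{Capacities and prices}
A \emph{flow} is a vector $f\in\R^A$ with $f_{\bar a}=-f_a$. It \emph{routes} $s$ if the entries on the arcs leaving each vertex $v$ sum to $s_v$. In that case
\begin{equation}\label{eq:pair}
\ip{f,z}=\ip{s,x}\qquad\text{for every lift $z$ of every $x$.}
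\end{equation}
The algorithm keeps capacities $u\in\R^A$ and a flow $f$ with positive \emph{slacks} $\sigma=u-f$. The oracles, run with $\gamma=\eta/K_h$, hold \emph{prices} $z_a\approx\omega_a/\sigma_a$, with equality at the start of a phase. The flow is stored in the data structure of Theorem~\ref{thm:ds}, with parameters $\theta/2$ and $\eta$, and with gradients and lengths
\[
g_a=z_a-z_{\bar a},\qquad \ell_a=(z_a+z_{\bar a})/K_a .
\]
We use three routines.
\begin{itemize}
\item To \emph{examine} an edge, read its flow and do the following for both of its arcs. If $\sigma_a<\rho$, raise $u_a$ until $\sigma_a=\rho$. Then, while $|\log(z_a\sigma_a/\omega_a)|>\eta/K_a$, \textsc{Move} $z_a$ towards $\omega_a/\sigma_a$. Finally, update the gradient and length of the edge.
\item $\textsc{Shift}(a,t)$ adds $t$ to $u_a$ and examines the edge of $a$. It requires $|t|\le t_a:=\eta K_a\tau_a/z_a$, and it is skipped if $t>0$ and $z_a<\rho$. Its cost is $\tau_a$.
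\item \textsc{Center} calls \textsc{Push} and examines the reported edges, until \textsc{Push} fails. The prices are then called \emph{centered}.
\end{itemize}

\paragraph{Draws}
A \emph{block item} $h$ has mass $N_h(z_h)^2$ and cost $\tau_h$, and it proposes the output of \textsc{Sample}. An \emph{arc item} $(a,v)$, with $v\in\R$, has mass $|v|z_a/K_a$ and cost $\tau_a$, and it proposes $a$ with the sign of $v$. A \emph{draw} from a list of items picks one with probability proportional to its mass divided by its cost. If the item proposes $(a,\pm)$, the draw calls $\textsc{Shift}(a,\pm t_a)$. The cost of the draw is the cost of the item.

\begin{algorithm}[t]
\caption{for Problem~\eqref{eq:net} in Theorem~\ref{thm:opt}}\label{alg}
\begin{algorithmic}[1]
\STATE $f\gets$ the flow routing $s$ on a spanning tree; \ $u\gets\one+f$; \ $u^{\old}\gets u$ \hfill $\triangleright$ Phase I
\WHILE{$U:=\|u^{\old}\|_1>\rho$}
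\STATE \textsc{Center}
\IF{some arc has $u^{\old}_a>0$ and $z_a\le3W/U$}
\STATE $t\gets\min\{t_a,u^{\old}_a\}$; \ $u^{\old}_a\gets u^{\old}_a-t$; \ $\textsc{Shift}(a,-t)$ \label{l:shrink}
\ELSE
\STATE draw from the block items, replacing the proposed sign by $+$ \label{l:grow}
\ENDIF
\ENDWHILE
\STATE $b\gets f$; \ $\beta_a\gets|b_a|/K_a$ for all $a$
\FOR{each power of two $B\in[\rho,1/\rho]$}
\STATE $f\gets0$; \ $u\gets\rho\one$ \hfill $\triangleright$ Phase II
\REPEAT
\STATE \textsc{Center}; record $\val(z)=\frac12(1+\theta)^2N(z)^2-\ip{b,z}+\theta\ip{\beta,z}$
\IF{$\ip{\beta,z}>2B$}
\STATE draw from the arc items $(a,\beta_a)$, $a\in A$ \label{l:pen}
\ELSE
\STATE draw from the block items together with the arc items $(a,-b_a)$, $a\in A$ \label{l:grad}
\ENDIF
\UNTIL{the time limit}
\ENDFOR
\RETURN the vector $x$ given by Lemma~\ref{lem:round} for the prices of least recorded value
\end{algorithmic}
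\end{algorithm}

\paragraph{Outline of the analysis}
Centered prices are close to a lift, and a draw is a step of stochastic mirror descent for the regularizer $-\sum_a\omega_a\log z_a$. This regularizer is invariant under scaling of coordinates. Its divergence from the starting point to the optimum is thus $O(WL)$ on every network, which is why no spectral gap appears. Distortion controls the variance of a draw. To sample the linear term as well, Phase I writes it as $\ip{b,z}$ for a flow $b$ that is small when measured against the optimum.

\begin{thebibliography}{99}\small
\bibitem{ACDOT} K. Ameranis, A. Chen, A. DePavia, L. Orecchia, E. Tani. Hypergraph diffusions and resolvents for norm-based hypergraph Laplacians. arXiv:2307.11042, 2023.
\bibitem{ADOT} K. Ameranis, A. DePavia, L. Orecchia, E. Tani. Fast algorithms for hypergraph PageRank with applications to semi-supervised learning. ICML 2024.
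\bibitem{ALS} B. Axelrod, Y. P. Liu, A. Sidford. Near-optimal approximate discrete and continuous submodular function minimization. SODA 2020.
\bibitem{BNW} A. Bernstein, D. Nanongkai, C. Wulff-Nilsen. Negative-weight single-source shortest paths in near-linear time. FOCS 2022.
\bibitem{BLS} J. van den Brand, Y. P. Liu, A. Sidford. Dynamic maxflow via dynamic interior point methods. STOC 2023.
\bibitem{COT} A. Chen, L. Orecchia, E. Tani. Submodular hypergraph partitioning: metric relaxations and fast algorithms via an improved cut-matching game. arXiv:2301.08920, 2023.
\bibitem{CKLMP} L. Chen, R. Kyng, Y. P. Liu, S. Meierhans, M. Probst Gutenberg. Almost-linear time algorithms for incremental graphs: cycle detection, SCCs, $s$-$t$ shortest path, and minimum-cost flow. STOC 2024. arXiv:2311.18295.
\bibitem{CKLPPS} L. Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg, S. Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. FOCS 2022.
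\bibitem{DJLPY} S. Dong, H. Jiang, Y. T. Lee, S. Padmanabhan, G. Ye. Decomposable non-smooth convex optimization with nearly-linear gradient oracle complexity. NeurIPS 2022.
\bibitem{FLLST} D. Foster, Z. Li, T. Lykouris, K. Sridharan, \'E. Tardos. Learning in games: robustness of fast convergence. NeurIPS 2016.
\bibitem{FSY} K. Fujii, T. Soma, Y. Yoshida. Polynomial-time algorithms for submodular Laplacian systems. Theoretical Computer Science, 2021.
\bibitem{GR} M. Goemans, V. S. Ramakrishnan. Minimizing submodular functions over families of sets. Combinatorica, 1995.
\bibitem{GK} M. Grigoriadis, L. Khachiyan. A sublinear-time randomized approximation algorithm for matrix games. Operations Research Letters, 1995.
\bibitem{KZ} R. Kyng, P. Zhang. Hardness results for structured linear systems. FOCS 2017.
\bibitem{LHM} P. Li, N. He, O. Milenkovic. Quadratic decomposable submodular function minimization. NeurIPS 2018.
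\bibitem{LM} P. Li, O. Milenkovic. Submodular hypergraphs: $p$-Laplacians, Cheeger inequalities and spectral clustering. ICML 2018.
\bibitem{NL} Maximum flow and minimum-cost flow in near-linear time. arXiv:2612.21496, 2026.
\bibitem{ST} D. Spielman, S.-H. Teng. Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems. SIAM J. Matrix Anal. Appl., 2014.
\bibitem{TMIY} Y. Takai, A. Miyauchi, M. Ikeda, Y. Yoshida. Hypergraph clustering based on PageRank. KDD 2020.
\bibitem{VBK} N. Veldt, A. Benson, J. Kleinberg. Hypergraph cuts with general splitting functions. SIAM Review, 2022.
\bibitem{Yoshida} Y. Yoshida. Solving hypergraph Laplacian systems in almost-linear time. arXiv:2604.27651, 2026.
\end{thebibliography}

\appendix
\section*{Supplementary Material}

\section{Notation and cited results}\label{app:prelim}

Running times count operations on real numbers, including powers and random draws. A quantity is \emph{polynomially bounded} if its absolute value is zero or lies between $m^{-O(1)}$ and $m^{O(1)}$. We assume that $m$ is larger than a constant. Set functions are queried on prefixes of an array that the algorithm maintains. A \emph{circulation} $\Delta$ is a flow that routes $0$. For antisymmetric $g$ and symmetric $\ell>0$, we write $g(\Delta)=\sum g_a\Delta_a$ and $\ell(\Delta)=\sum\ell_a|\Delta_a|$, with one arc taken from each edge.

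\begin{theorem}[Dynamic minimum-ratio cycles {\cite[Section 3]{CKLMP}}]\label{thm:ds}
There are $\kappa=m^{-o(1)}\le1$ and a deterministic data structure with the following guarantee. It stores a flow $f$ on a graph with $m$ edges, gradients $g$ and lengths $\ell$, and it has parameters $\theta',\eta>0$, all polynomially bounded. After $m^{1+o(1)}$ preprocessing time, it supports two operations in amortized time $m^{o(1)}$.
\begin{itemize}
\item \textsc{Reset} returns the flow on a given edge and sets the gradient and length of that edge.
\item \textsc{Push} either fails, in which case every circulation has $g(\Delta)\ge-\theta'\ell(\Delta)$, or adds to $f$ a circulation with $\ell(\Delta)\le\eta$ and $g(\Delta)\le-\kappa\theta'\eta$. It then reports a set of edges that includes every edge whose flow has changed by more than $\eta/\ell_a$ since its last reset.
\end{itemize}
If reported edges are always reset, then $k$ pushes report $km^{o(1)}$ edges in total.
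\end{theorem}

This is the minimum-ratio cycle solver of~\cite{CKLMP} with quality $\theta'$, step size $\kappa\theta'\eta$ and accuracy $\eta$. The underlying cycle structure is fully dynamic and the flow is kept in dynamic trees, so \textsc{Reset} amounts to deleting an edge and inserting it again.

\begin{theorem}[\cite{BNW}]\label{thm:sssp}
In a directed graph with $m$ arcs, polynomially bounded integer costs and no negative cycle, the distances to a given vertex can be computed in $m\log^{O(1)}m$ time with high probability.
\end{theorem}

\begin{theorem}[Gomory--Hu trees, see~\cite{GR}]\label{thm:gh}
For a symmetric submodular function $\delta$ on $h$, one can compute with $|h|-1$ submodular minimizations a tree on $h$ with the following property. For each tree edge $e=ij$, the side $S_e$ of $e$ that contains $i$ minimizes $\delta$ among the sets that separate $i$ from $j$.
\end{theorem}

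\section{Deferred proofs}\label{app:proofs}

\subsection{Deferred proofs from Section~\ref{sec:rep}}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
In parts (a)--(c) the network is a star with leaves $h$. Write $z^+$ for the entries on arcs towards the center and $z^-$ for the others. If the center has value $\alpha$, the lifts of $x$ are the non-negative solutions of $z^+-z^-=x_h-\alpha\one$. The smallest one is $z^\pm=(x_h-\alpha\one)_\pm$.

(a) Let
\[
N_h(z)=\max\big\{\|z^+-z^-\|_h,\ \|z^++z^-\|'/K\big\}.
\]
Every lift has $N_h(z)\ge\|x_h-\alpha\one\|_h$, and the smallest lift attains equality. The set $P$ consists of the vectors $(y,-y)$ with $\|y\|_{h,*}\le1$ and the vectors $(y,y)/K$ with $\|y\|'_*\le1$. In both cases $\|y\|'_*\le1$. Since $\|\cdot\|'$ is invariant under sign changes,
$\ip{|y|,z^++z^-}\le\|z^++z^-\|'\le KN_h(z)$,
which gives~\eqref{eq:dist}. One subgradient of each norm gives $N_h(z)$ and a maximizer in $P$.

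(b) Here $\|g\|_h=\|(c_ig_i)_i\|_q$ with $c>0$, and (a) gives $N_h(z)=\|z^++z^-\|_h$. \textsc{Sample} must pick $i$ with probability proportional to $(c_i(z_i^++z_i^-))^q$, or a largest coordinate if $q=\infty$, and then one of its two arcs in proportion to $z$. A binary tree that stores the norms of subranges supports all three operations.

(c) We have $\bar\delta_h(x)=\int\min\{F(\{x>t\}),F(\{x\le t\})\}\,dt$. The first argument of the minimum is non-increasing in $t$ and the second is non-decreasing. Splitting the integral where they cross gives
\[
\bar\delta_h(x)=\min_\alpha\ \bar F\big((x_h-\alpha\one)_+\big)+\bar F\big((x_h-\alpha\one)_-\big).
\]
Take $N_h(z)=\bar F(z^+)+\bar F(z^-)$, which is non-decreasing. Then $P$ is a product of two base polytopes of $F$. It is non-negative, so $K=1$.

We describe the oracle for $z^+$; the one for $z^-$ is the same. Keep $h$ in an array sorted by decreasing $z^+$. Let $v_1>v_2>\cdots$ be the distinct entries, let $S_j$ be the prefix on which $z^+\ge v_j$, and let $S_0=\emptyset$. Then $\bar F(z^+)=\sum_jv_j(F(S_j)-F(S_{j-1}))$, and we store these terms in a balanced tree. All entries lie in one geometric progression of ratio $e^\gamma$. So a \textsc{Move} swaps one element to an end of its group and changes $O(1)$ terms. \textsc{Sample} picks a term in proportion to its value. It then picks an element of that group in proportion to its marginal value, by binary search over prefixes. This is the required law for the greedy vector $y$.

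(d) Use the tree of Theorem~\ref{thm:gh} as the network. For $e=ij$, put $c_e=\delta_h(S_e)$ and $g_e=x_i-x_j$. Every level set between $x_i$ and $x_j$ separates $i$ from $j$. Also, $x_h=\sum_eg_e\one_{S_e}$ up to a constant. Hence
\[
\max_ec_e|g_e|\le\bar\delta_h(x)\le\sum_ec_e|g_e| .
\]
Thus $\bar\delta_h$, as a norm of $g$, is within a factor $|h|-1$ of a weighted $\ell_1$ norm. We apply the construction of (a) on the edges of the tree. If $y$ is the greedy vector at $x$, then $(y(S_e))_e$ is a subgradient with respect to $g$.
\end{proof}

\subsection{Deferred proofs from Section~\ref{sec:res}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $s\ne0$. Glue the representations along $V$, and make each one a block with gauge $\sqrt{w_h}\,N_h$. Auxiliary vertices get demand zero. If $\lambda>0$, add a ground vertex $o$ with demand $-\ip{s,\one}$, as in~\cite{Yoshida}. Join it to each $v\in V$ by a one-edge block with gauge $\sqrt{\lambda D_{vv}}\,(z_a+z_{\bar a})$, and normalize $x_o=0$. Minimizing~\eqref{eq:net} over the lifts and the auxiliary vertices gives the objective of~\eqref{eq:res}. We have $m=\Theta(p)$ and $W=O(\sum_hK_h^2|h|\tau_h)$, so Theorem~\ref{thm:opt} applies.
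\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:query}]
Let $p$ be even, let $\|g\|_h=\max_ic_i|g_i|$ with independent uniform $c_i\in\{1,2\}$, and let $s$ have $p/2$ entries $1$ and $p/2$ entries $-1$. The maximum of $\ip{s,x}/\mu_h(x)$ is $\sum_i1/c_i$, and an $\epsilon$-approximation attains a $1-\epsilon$ fraction of it. Scale such a point so that $\mu_h(x)=1$, and let $\alpha$ attain the minimum in $\mu_h$. The numbers $1/c_i-s_i(x_i-\alpha)$ are then non-negative and sum to at most $\epsilon p$. So, among the indices with $s_i=1$, the set $\{c_i=1\}$ differs from $\{x_i>\alpha+1/2\}$ in at most $2\epsilon p$ places.

A query to the norm at $g$ can be answered by revealing the weights in order of decreasing $|g_i|$, up to the first weight $2$. Since $\mu_h(x)=\max_{i,j}(x_i-x_j)/(1/c_i+1/c_j)$, a query to $\cU$ can be answered by two such scans, one from each end of $x$. Each scan reveals at most two new weights in expectation. After $p/200$ queries, at most $p/4$ weights are revealed with probability at least $0.9$. In that case at least $p/4$ indices with $s_i=1$ still have independent uniform weights. The output has at most $p+1$ superlevel sets. By the Chernoff bound, the probability that one of them makes at most $2\epsilon p$ errors is $e^{-\Omega(p)}$.
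\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
Write the entries of $M$ in binary, and compute $My$ by a circuit of $O(k\log k)$ additions and subtractions with depth $O(\log k)$. Introduce a variable for each input and each gate, and a ground variable $x_o$ standing for zero. Each gate becomes an equation $x_a+x_b-x_c-x_d=0$, and each output becomes an equation $x_a-x_o=c_i$. In every gate equation, replace the four variables by fresh copies, tied to the originals by equations $x_{a'}-x_a=0$.

Call the resulting system $Cx=c'$. With $x_o=0$ it is square. Its inverse has norm $k^{O(1)}$, because the circuit amplifies errors by at most $k^{O(1)}$, and so does $M^{-1}$. Hence $H=C^\top C$ has kernel $\R\one$ and is polynomially conditioned. It suffices to approximate the solution $\hat x$ of $Hx=C^\top c'$ with $\hat x_o=0$. Take the supports of the rows $C_h$ as hyperedges.

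(i) Let $\|g\|_h^2=\ip{C_h,g}^2+\nu\|g\|_2^2$, with $\nu$ a small inverse power of $k$. Then $\cU(x)=\frac12x^\top H'x$, where $H'$ approximates $H$ to any desired inverse-polynomial accuracy. A $\frac12$-approximation halves the squared error in the $H'$ norm, so $O(\log k)$ rounds of iterative refinement suffice.

(ii) Let $x^0$ equal the coefficient $\pm1$ on each fresh copy in its gate equation, and zero elsewhere. For the $\ell_1$ norm, $\mu_h(x)\ge|\ip{C_h,x}|$, with equality if $\|x-x^0\|_\infty\le1$. Choose $\nu=k^{-O(1)}$ with $\|\nu\hat x\|_\infty\le1$, and let $s=Hx^0+\nu C^\top c'$. The objective of~\eqref{eq:res} is at least $\frac12x^\top Hx-\ip{s,x}$, with equality at the minimizer $x^0+\nu\hat x$ of this quadratic. So an $\epsilon$-approximation satisfies $\|x-x^0-\nu\hat x\|_H^2\le2\epsilon|\OPT|\le\epsilon k^{O(1)}$.
\end{proof}

\subsection{Deferred proofs from Section~\ref{sec:opt}}

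Let $\Lambda$ be the maximum of $\ip{s,x}/N(z)$ over all $x$ and all non-zero lifts $z$ of $x$. Then $\OPT=-\Lambda^2/2$. It is attained by some $x^\star$ with $\ip{s,x^\star}=\Lambda^2$ and a lift $z^{\mathrm{opt}}$ with $N(z^{\mathrm{opt}})=\Lambda$. The number $\Lambda$ is polynomially bounded. For the lower bound, take the indicator of $\{s>0\}$. For the upper bound, use $\ip{s,x}\le\max x-\min x\le m\|z\|_\infty$.

Put $z^\star=z^{\mathrm{opt}}+\rho\one$, which is again a lift of $x^\star$. We take $C_0$ so large that
\begin{equation}\label{eq:rho}
W\le\frac1\rho,\qquad z^\star\in[\rho,1/\rho]^A,\qquad N(z^\star)\le\Big(1+\frac{\epsilon}{100}\Big)\Lambda,\qquad \max_hK_h\cdot N(\rho\one)\le\frac{W}{2\Lambda},
\end{equation}
and that $C_1L\Lambda^2\in[\rho,1/(2\rho)]$. One more requirement appears in Lemma~\ref{lem:one}. In each case $\rho$ is compared with a power of $m$ that does not depend on $C_0$. Note that $\theta\le1/10$ and $\eta\le1/100$.

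\subsubsection{Prices and draws}

For a lift $\zeta$ with entries in $[\rho,1/\rho]$, define
\[
\Phi_\zeta=\sum_{a\in A}\omega_a\,\psi\Big(\frac{\zeta_a\sigma_a}{\omega_a}\Big),\qquad \psi(t)=t-1-\log t\ge0 .
\]
The lift $\zeta$ is used only in the analysis.

\begin{lemma}\label{lem:prices}
The following hold in each phase.
\begin{enumerate}
\item Between shifts and pushes, $|z_a\sigma_a/\omega_a-1|\le3\eta/K_a$ for all $a$.
\item $\textsc{Shift}(a,t)$ changes $\Phi_\zeta$ by at most $t(\zeta_a-z_a)+7\eta z_a|t|/K_a$.
\item Each successful push lowers $\Phi_\zeta$ by at least $\eta^2$.
\item If $k$ pushes succeed, and the draws and the other shifts have total cost $C$, then the time spent is $m^{o(1)}(W+k+C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After an examination, $|\log(z_a\sigma_a/\omega_a)|\le\eta/K_a$. As long as the edge is not reported, its flow has since changed by at most $\eta/\ell_a\le t_a$. As $t_az_a/\omega_a=\eta/K_a$, the first claim follows. A single push also changes $\sigma_a$ by at most $\eta/\ell_a\le t_a$. So slacks stay positive during shifts and pushes.

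Suppose that $\sigma_a$ changes by $t$, where $|t|\le t_a$. Put $\xi=z_a\sigma_a/\omega_a$ and $\chi=tz_a/\omega_a$, so that $|\xi-1|\le3\eta/K_a$ and $|\chi|\le\eta/K_a$. Then
\[
-\log(1+\chi/\xi)\le-\chi/\xi+(\chi/\xi)^2\le-\chi+7\eta|\chi|/K_a .
\]
Hence $\Phi_\zeta$ changes by
\begin{equation}\label{eq:step}
t\zeta_a-\omega_a\log(1+t/\sigma_a)\le t(\zeta_a-z_a)+7\eta z_a|t|/K_a .
\end{equation}
Raising a slack to $\rho$ during an examination only lowers $\Phi_\zeta$, because $\rho\le\omega_a/\zeta_a$. If a shift is skipped, then $t>0$ and $z_a<\rho\le\zeta_a$, so the right side of~\eqref{eq:step} is non-negative. This proves the second claim.

For a push, sum~\eqref{eq:step} over all arcs with $t=-\Delta_a$. By~\eqref{eq:pair}, $\ip{\Delta,\zeta}=0$. The change is therefore at most
\[
g(\Delta)+7\eta\,\ell(\Delta)\le-\kappa\theta\eta/2+7\eta^2=-\eta^2 .
\]

For the last claim, we first check that Theorem~\ref{thm:ds} applies. Examined slacks are at least $\rho$. A shift or an examination adds at most $W/\rho$ to a capacity, there are polynomially many of them, and $\sigma_a+\sigma_{\bar a}=u_a+u_{\bar a}$. So slacks, prices and lengths are polynomially bounded. So are the gradients, since $z_a$ and $z_{\bar a}$ lie in one geometric progression. Each iteration has cost at least $1$ and contains one failed push. The data structure thus takes time $m^{o(1)}(m+k+C)$.

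It remains to count the moves. The quantity $|\log(z_a\sigma_a/\omega_a)|$ starts at zero, and each move lowers it by $\eta/K_a$ at cost $\tau_a$. From one examination to the next, it grows by at most the change in $\log\sigma_a$. Raising the slack to $\rho$ only reduces that change. A change $t$ in $\sigma_a$ alters $\log\sigma_a$ by at most $2|t|z_a/\omega_a$, so it accounts for moves of cost at most $2|t|z_a/(\eta K_a)$. This is at most $2\tau_a$ for a shift. For a push, summed over all arcs, it is $2\ell(\Delta)/\eta\le2$. After each move we call \textsc{Value} and update balanced trees that hold the masses, the sums used by the algorithm, and the prices of the arcs with $u^{\old}_a>0$.
\end{proof}

\begin{lemma}\label{lem:round}
If $z$ is centered, one can find in time $m^{1+o(1)}$, with high probability, a vector $x$ with a lift $\tilde z$ such that $|\tilde z_a-z_a|\le\theta z_a/K_a$ for all $a$. Consequently, $N(\tilde z)\le(1+\theta)N(z)$.
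\end{lemma}

\begin{proof}
Since \textsc{Push} has failed, the arc costs $g_a+\theta\ell_a/2$ have no negative cycle. Round them up to multiples of $\theta\min_a\ell_a/2$, and let $x$ be the distances to a fixed vertex, given by Theorem~\ref{thm:sssp}. Then $(\nabla x)_a\le g_a+\theta\ell_a$ on both arcs of every edge, so $|(\nabla x)_a-g_a|\le\theta\ell_a$. Put
\[
\tilde z_a=z_a\Big(1+\frac{(\nabla x)_a-g_a}{z_a+z_{\bar a}}\Big).
\]
Then $\tilde z_a-\tilde z_{\bar a}=(\nabla x)_a$ and $|\tilde z_a-z_a|\le\theta z_a/K_a$. For every $y\in P_h$, \eqref{eq:dist} gives $\ip{y,\tilde z_h}\le\ip{y,z_h}+\theta\ip{|y|,z_h}/K_h\le(1+\theta)N_h(z_h)$.
\end{proof}

Associate the vector $ve_a$ with the arc item $(a,v)$. Associate $N_h(z_h)y_h$ with the block item $h$, where $y_h$ is the maximizer fixed by \textsc{Sample}. In Line~\ref{l:grow}, use $N_h(z_h)|y_h|$ instead.

\begin{lemma}\label{lem:draw}
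For a list of items, let $d$ be the sum of their vectors, $R$ their total mass, and $Q$ the sum of their ratios of mass to cost. A draw has expected cost $R/Q$. The expected shift that it proposes, as a vector, is $\eta d/Q$. The expected change of $\Phi_\zeta$ is at most
\[
-\frac\eta Q\big(\ip{d,z-\zeta}-7\eta R\big).
\]
\end{lemma}

\begin{proof}
The expected cost is immediate. An item with vector $d'$ is picked and proposes $a$, with the sign of $d'_a$, with probability $|d'_a|z_a/(K_a\tau_aQ)$. Multiplying by $\pm t_a$ gives $\eta d'_a/Q$. The last claim follows from Lemma~\ref{lem:prices}(2), because $7\eta z_at_a/K_a=7\eta^2\tau_a$.
\end{proof}

Below, we sum such conditional inequalities over the iterations of a phase, up to a stopping time. The time limit makes these stopping times bounded.

\subsubsection{The two phases}

\begin{lemma}\label{lem:one}
With probability at least $4/5$, Phase I ends within its time limit, with a flow $b$ that routes $s$ and satisfies $\ip{\beta,z^\star}\le C_1L\Lambda^2$.
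\end{lemma}

\begin{proof}
Throughout the phase, $f$ routes $s$. Initially $|f|\le\one$, so $u\ge u^{\old}\ge0$ at all times. We use $\zeta=\rho\one$, which is a lift of $0$. Initially $\sigma=\one$ and $\Phi_\zeta=O(WL)$.

\emph{Line~\ref{l:shrink}.} This step lowers $U$ by $t$. It raises $\Phi_\zeta$ by at most $2tz_a\le6Wt/U$. Since $U$ starts at $2m$ and the loop stops once $U\le\rho$, the sum of $t/U$ over all such steps is at most $1+\log(2m/\rho)=O(L)$. So these steps raise $\Phi_\zeta$ by $O(WL)$ in total. A step with $t=t_a$ has cost $\tau_a\le tz_a/\eta\le3Wt/(\eta U)$, and each arc has at most one step with $t<t_a$. The total cost is therefore $O(WL/\eta)$.

\emph{Line~\ref{l:grow}.} Here $\ip{u,z}\ge\ip{u^{\old},z}\ge3W$. Take $x$ and $\tilde z$ from Lemma~\ref{lem:round}. By~\eqref{eq:pair} and Lemma~\ref{lem:prices}(1),
\[
1.1\,\Lambda N(z)\ge\ip{s,x}=\ip{u,\tilde z}-\ip{\sigma,\tilde z}\ge2.7\,W-1.21\,W .
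\]
Hence $N(z)\ge W/\Lambda$. In Lemma~\ref{lem:draw} we have $R=N(z)^2$ and $\ip{d,z}\ge R$. By~\eqref{eq:dist}, Cauchy--Schwarz and~\eqref{eq:rho},
\[
\ip{d,\zeta}\le\max_hK_h\cdot N(z)N(\rho\one)\le R/2 .
\]
So the draw lowers $\Phi_\zeta$, in expectation, by at least $\eta/4$ times its expected cost.

Let $k$ be the number of successful pushes and $C'$ the total cost of the draws. As $\Phi_\zeta\ge0$, we obtain
\begin{equation}\label{eq:budget}
\eta^2\,\E k+\frac\eta4\,\E C'=O(WL).
\end{equation}
By Lemma~\ref{lem:prices}(4), the expected time is $m^{o(1)}WL/\eta^2=m^{o(1)}W/\epsilon^2$. By Markov's inequality, a suitable limit of this order is reached with probability at most $1/10$.

\emph{The size of $b$.} Put $v_a=(z^\star_a+z^\star_{\bar a})/K_a$. At the end, $b\le u$ and $u\ge0$. So $|b_a|\le u_a+u_{\bar a}$, and $\ip{\beta,z^\star}\le\ip{u,v}$. The capacities $u$ come from three sources.

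The remaining old capacity has total at most $\rho$. Each examination adds at most $\rho$ to an arc, and the time limit bounds the number of examinations. For large $C_0$, these two sources contribute at most $\Lambda^2$ to $\ip{u,v}$.

The third source is the draws. By~\eqref{eq:dist}, invariance under reversal, and $N(z)\ge W/\Lambda$,
\[
\ip{d,v}\le2\sum_hN_h(z_h)N_h(z_h^\star)\le4\Lambda N(z)\le4\Lambda^2R/W .
\]
By Lemma~\ref{lem:draw}, a draw thus adds to $\ip{u,v}$, in expectation, at most $4\eta\Lambda^2/W$ times its expected cost. By~\eqref{eq:budget}, the expected total is $O(L\Lambda^2)$. The implied constant is absolute. Markov's inequality gives the claimed bound, except with probability $1/10$, for an absolute constant $C_1$.
\end{proof}

\begin{lemma}\label{lem:two}
Suppose that $b$ is as in Lemma~\ref{lem:one} and that $C_1L\Lambda^2\le B\le2C_1L\Lambda^2$. With probability at least $9/10$, Phase II records a value at most $(1-\epsilon)\OPT$.
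\end{lemma}

\begin{proof}
We use $\zeta=z^\star$. Initially $\sigma=\rho\one$, so $\Phi_\zeta=O(WL)$ by~\eqref{eq:rho}. Note that $\Lambda^2\le B$ and $\theta B\le\epsilon\Lambda^2/200$. We claim that every draw made at prices with $\val(z)>(1-\epsilon)\OPT$ satisfies
\begin{equation}\label{eq:cut}
\ip{d,z-z^\star}\ge\theta R .
\end{equation}

In Line~\ref{l:pen}, we have $d=\beta$ and $R\le\ip{\beta,z}$. Also $\ip{\beta,z^\star}\le B\le\ip{\beta,z}/2$. So~\eqref{eq:cut} holds.

In Line~\ref{l:grad}, we have $R=N(z)^2+\ip{\beta,z}\le N(z)^2+2B$. The vector $d$ is a subgradient at $z$ of the convex function $\Theta(z)=\frac12N(z)^2-\ip{b,z}$. Hence $\ip{d,z-z^\star}\ge\Theta(z)-\Theta(z^\star)$. By~\eqref{eq:pair} and~\eqref{eq:rho},
\[
\Theta(z^\star)\le\OPT+\epsilon\Lambda^2/16\le0 .
\]
There are two cases.
\begin{itemize}
\item Suppose that $N(z)\le4\Lambda$. Then $R\le18B$, and $\Theta(z)\ge\val(z)-2\theta N(z)^2-2\theta B\ge\val(z)-34\,\theta B$. Therefore
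\[
\Theta(z)-\Theta(z^\star)\ge\Big(\frac12-\frac{34}{200}-\frac1{16}\Big)\epsilon\Lambda^2\ge\frac{\epsilon\Lambda^2}4\ge50\,\theta B\ge\theta R .
\]
\item Suppose that $N(z)>4\Lambda$. With $x$ from Lemma~\ref{lem:round}, we get $\ip{b,z}\le\ip{s,x}+\theta\ip{\beta,z}\le1.1\,\Lambda N(z)+\Lambda^2/100$. So $\Theta(z)\ge N(z)^2/5$. On the other hand, $\theta R\le N(z)^2/10+\Lambda^2/100\le N(z)^2/5$.
\end{itemize}
This proves~\eqref{eq:cut}.

As $\theta\ge16\eta$, Lemma~\ref{lem:draw} shows that each such draw lowers $\Phi_\zeta$, in expectation, by at least $\eta^2$ times its expected cost. Stop at the first recorded value that is at most $(1-\epsilon)\OPT$, or at the time limit. Let $k$ be the number of successful pushes and $C$ the cost of the draws up to that point. Then $\eta^2\,\E(k+C)=O(WL)$. By Lemma~\ref{lem:prices}(4), the expected time is $m^{o(1)}W/\epsilon^2$. Markov's inequality finishes the proof.
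\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Abandon a run if Phase I reaches its time limit. In every other run, $b$ routes $s$. For any centered prices $z$, the pair $(x,\tilde z)$ of Lemma~\ref{lem:round} then satisfies
\[
\tfrac12N(\tilde z)^2-\ip{s,x}=\tfrac12N(\tilde z)^2-\ip{b,\tilde z}\le\val(z).
\]
So every recorded value is a valid upper bound, for every choice of $B$. One of the $O(L)$ choices of $B$ meets the hypothesis of Lemma~\ref{lem:two}. By Lemmas~\ref{lem:one} and~\ref{lem:two}, a run records a value at most $(1-\epsilon)\OPT$ with probability at least $7/10$. Among $O(\log m)$ independent runs, one does so with high probability. We keep a log of all moves, use it to reconstruct the prices of least recorded value, and apply Lemma~\ref{lem:round} to them. There are $O(L\log m)$ phases in all, each taking time $m^{o(1)}W/\epsilon^2$.
\end{proof}

\end{document}
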